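\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.76]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\pg}{\succcurlyeq}
\newcommand{\co}{\mathrm{coal}}
\newcommand{\an}{\mathrm{ann}}
\newcommand{\tw}{\mathrm{two}}
\DeclareMathOperator{\tr}{tr}

\title{Coalescence and annihilation on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

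\begin{document}
\maketitle

\begin{abstract}
We study the reactions $A+A\to A$, $A+A\to\emptyset$ and $A+B\to\emptyset$ between random walkers on a network with degree exponent $\tau$. Catanzaro, Bogu\~n\'a and Pastor-Satorras predicted that the one-species density decays like $t^{-1/(\tau-2)}$ for $2<\tau<3$, like $1/(t\log t)$ for $\tau=3$ and like $1/t$ for $\tau>3$. We prove these orders and their finite-size crossover, for all three reactions, on every expander with power-law degrees. This includes the configuration model of minimum degree three. On the hyperbolic random graph we show that the prediction is false, and we find the density at all times up to logarithmic factors. The decay exponent there is $1+\frac{3-\tau}{(\tau-1)(\tau-2)}$ for one species and $\frac1{2(\tau-2)}$ for two. The upper bounds come from a large matching of walkers that collide at hubs of a suitable degree.
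\end{abstract}

\section{Introduction and results}

In a diffusion-limited reaction, particles perform independent random walks and are removed when they meet. The first thing to ask is how quickly their density decays. On $\mathbb Z^d$, Bramson and Griffeath \cite{BG} showed that coalescing walks have density of order $t^{-1/2}$, $(\log t)/t$ and $1/t$ for $d=1$, $d=2$ and $d\geq3$ respectively. For two mutually annihilating species of equal initial density, Bramson and Lebowitz \cite{BL} found the order $t^{-\min(d/4,1)}$. In low dimensions this is slower, because the species segregate. In no dimension is the decay faster than $1/t$.

\begin{definition}[Reacting walks]
On a finite connected multigraph $G=(V,E)$, each particle jumps at rate one along a uniformly chosen half-edge at its position.
\begin{enumerate}[label=\normalfont(\roman*)]
\item \emph{Coalescence.} Every vertex starts with one particle, and two particles that meet merge into one.
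\item \emph{Annihilation.} Every vertex starts with one particle independently with a fixed probability $p\in(0,1)$, and two particles that meet are both removed.
\item \emph{Two-type annihilation.} Every vertex starts with one particle, coloured red or blue by an independent fair coin. A particle that jumps onto particles of the other colour is removed together with one of them. Particles of the same colour do not interact.
\end{enumerate}
We write $N_\co(t)$, $N_\an(t)$ and $N_\tw(t)$ for the expected number of particles at time $t$, given the graph. The corresponding densities are $\rho_\bullet(t):=N_\bullet(t)/n$, where $n$ is the size parameter of the network.
\end{definition}

Gallos and Argyrakis \cite{GA} simulated the two annihilating reactions on scale-free networks. They saw decay faster than $1/t$ and no segregation. Catanzaro, Bogu\~n\'a and Pastor-Satorras \cite{CBP} explained the first observation by a heterogeneous mean-field equation, in which the hubs drain the system. For a degree distribution proportional to $k^{-\tau}$ it predicts
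\begin{equation}\label{eq:prediction}
\rho_\an(t)\asymp
\begin{cases}
t^{-1/(\tau-2)},&2<\tau<3,\\
1/(t\log t),&\tau=3,\\
1/t,&\tau>3.
\end{cases}
\end{equation}
When $\tau<3$ and the largest degree is $\Delta$, it also predicts a crossover to $\Delta^{\tau-3}/t$ at time $\Delta^{\tau-2}$. Weber and Porto \cite{WP} obtained the same exponent for two species. The crossover comes so early that the exponent $1/(\tau-2)$ could not be observed in the simulations of \cite{CBP}.

We know of no proof of the anomalous cases of \eqref{eq:prediction}. Hermon, Li, Yao and Zhang \cite{HLYZ} found exact $1/t$ asymptotics for coalescence on configuration models with bounded degrees, for walks that cross each edge at rate one. Haslegrave and Keevash \cite{HK} treat annihilation on regular expanders. With heavy-tailed degrees there are results on the time of the last coalescence, see \cite{CEOR,FH}, but these do not give the law of decay.

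Our first theorem proves the prediction. For $k,t\geq1$ put
\[
\psi(k):=\sum_{1\leq j\leq k\wedge\Delta}j^{2-\tau},\qquad r(t):=\frac1{t\,\psi(t^{1/(\tau-2)})}.
\]

\begin{theorem}\label{thm:expander}
Fix $\tau>2$, $\gamma>0$ and $K\geq1$. Let $G$ have $n$ vertices and largest degree $\Delta$, and let its random walk have spectral gap at least $\gamma$. Suppose that
\begin{equation}\label{eq:tail}
K^{-1}nk^{1-\tau}\leq|\{v:d(v)\geq k\}|\leq Knk^{1-\tau},\qquad k=1,\dots,\Delta.
\end{equation}
Then for all $t\geq1$, with constants depending only on $\tau,\gamma,K$ and $p$,
\[
\rho_\co(t)\asymp\rho_\an(t)\asymp r(t)+n^{-1},\qquad \rho_\tw(t)\asymp r(t)+n^{-1/2}.
\]
\end{theorem}

For $t\geq2$, the function $r(t)$ has the order in \eqref{eq:prediction} up to time $\Delta^{\tau-2}$. After that it equals $1/(t\psi(\Delta))$, which is the predicted crossover. The terms $n^{-1}$ and $n^{-1/2}$ are the orders of the densities in the final state.

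\begin{corollary}
The conclusion of Theorem~\ref{thm:expander} holds with high probability for the configuration model on any degree sequence that satisfies \eqref{eq:tail} and has minimum degree at least three.
\end{corollary}

\begin{proof}
A configuration model with minimum degree at least three and $O(n)$ edges has conductance bounded away from zero with high probability \cite[Lemma~3.2]{GMS}. Cheeger's inequality then bounds the spectral gap.
\end{proof}

Simulations on scale-free trees \cite{NK} and on fractal networks \cite{YKK} suggest that the degrees alone do not determine the decay. We prove this for a standard model of a clustered network, introduced in \cite{KPKVB}.

\begin{definition}[Hyperbolic random graph]
Let $\alpha\in(1/2,1)$, $\nu>0$ and $R=2\log(n/\nu)$. The vertices are the points of a Poisson process on the hyperbolic disk of radius $R$, with intensity
\[
\frac n{2\pi}\,\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\dd r\dd\vartheta
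\]
in polar coordinates. Pairs at hyperbolic distance below $R$ are joined. We denote the largest component by $\cG$. The degree exponent is $\tau=2\alpha+1\in(2,3)$.
\end{definition}

\begin{theorem}\label{thm:hyperbolic}
Fix $\alpha\in(1/2,1)$ and $\nu>0$, and put $L_t:=t^{1/(\tau-2)}\wedge n$. For every $\varepsilon>0$ there is $C<\infty$ such that, for large $n$, the following holds on $\cG$ with probability at least $1-\varepsilon$. For all $t\geq1$,
\begin{align}
\rho_\co(t)\ \text{ and }\ \rho_\an(t)\quad&\text{equal}\quad \frac1{t\,L_t^{(3-\tau)/(\tau-1)}}+\frac1n,\label{eq:hyp-one}\\
\rho_\tw(t)\quad&\text{equals}\quad L_t^{-1/2},\label{eq:hyp-two}
\end{align}
each up to a factor of at most $C(\log eL_t)^C$ in either direction.
\end{theorem}

For $1\ll t\leq n^{\tau-2}$ the density is thus $t^{-\theta+o(1)}$, with $\theta$ as follows when $2<\tau<3$.
\[
\begin{array}{l|cc}
&\text{one species}&\text{two species}\\\hline
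\text{configuration model}&\dfrac1{\tau-2}&\dfrac1{\tau-2}\rule[-12pt]{0pt}{32pt}\\
\text{hyperbolic graph}&1+\dfrac{3-\tau}{(\tau-1)(\tau-2)}&\dfrac1{2(\tau-2)}
\end{array}
\]
Both hyperbolic exponents are strictly below the mean-field value, and the two-species exponent is the smaller of them. For $\tau>5/2$ it is even below $1$, in spite of the hubs. We do not determine the leading constants in Theorem~\ref{thm:expander} or the powers of the logarithm in Theorem~\ref{thm:hyperbolic}.

One rule gives both one-species exponents. The density has order $1/(tk_t^{3-\tau})$, where $k_t$ is the largest degree that a typical walker has visited by time $t$. On an expander $k_t\approx t^{1/(\tau-2)}$. On the hyperbolic graph the walker is confined to a sector with about $L_t$ vertices, so $k_t\approx L_t^{1/(\tau-1)}$. The same confinement gives \eqref{eq:hyp-two}: the initial surplus of one colour in a sector has order $L_t^{1/2}$, and it has not yet escaped.

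The first term of \eqref{eq:hyp-one} reaches $1/n$ at time $n^{2-1/\alpha}$. This agrees with the theorem of Fernley and Hirsch \cite{FH} that the voter model on $\cG$ has the mean-field consensus time. So on this graph mean-field theory is correct for the end of the process but gives the wrong decay exponent.

For the lower bounds we dilute the initial configuration until most particles meet nobody. For two types this uses the resampling idea of Cabezas, Rolla and Sidoravicius \cite{CRS}, and the segregation bound is the fluctuation argument of \cite{BL}. For the upper bounds we follow the current particles as independent walkers and find many disjoint pairs that meet. Each such pair loses a member, whichever reaction is running. On the hyperbolic graph this requires that two walkers at a hub separate quickly. Fernley and Hirsch \cite{FH} proved an estimate of this kind for the largest hubs, using flows that spread from the hub at every scale. We use the dual form of that construction, on a tiling like that of Kiwi, Schepers and Sylvester \cite{KSS}, to bound the heat kernel at hubs of every size. We also need a local version of the spectral gap bound of Kiwi and Mitsche \cite{KM}. Both estimates are proved here in full.

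\subsection{Asymptotic notation}

We write $X\lesssim Y$ if $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$. The constants $c,C>0$ depend only on the fixed parameters and may change between lines. In the hyperbolic case we work at a scale $L\geq L_0$, where $L_0$ is a large constant depending on $\varepsilon$. There $X\pl Y$ means $X\leq(\log L)^CY$.

For the random walk, $p_s(x,y)$ denotes the transition probabilities and $P_s$ the semigroup. We put $d(S):=\sum_{v\in S}d(v)$, $\pi(v):=d(v)/d(V)$ and
\[
\langle f,g\rangle:=\sum_vd(v)f(v)g(v),\qquad \cE(f):=\sum_{xy\in E}(f(x)-f(y))^2.
\]
The symbol $\|\cdot\|$ denotes the norm of this inner product and the associated operator norm. A function also acts as a multiplication operator. The operator $P_s$ is self-adjoint, and $\frac{\mathrm d}{\mathrm ds}\|P_sf\|^2=-2\cE(P_sf)$.

\subsection{The particle systems}

In this subsection $G$ is any finite connected multigraph with at least two vertices. We construct each system by giving every initial particle an independent infinite trajectory and deleting particles as they react. If one walker starts at each vertex, the mean number at $v$ at time $s$ is $d(v)P_s(1/d)(v)$. Hence, at all times,
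\begin{equation}\label{eq:domination}
\begin{gathered}
\text{the mean number of walkers at $v$ is at most $d(v)$,}\\
\text{and each directed edge is crossed at mean rate at most $1$.}
\end{gathered}
\end{equation}

The following standard comparison lets us set annihilation aside.

\begin{lemma}[Parity]\label{lem:parity}
We have $\min(p,1-p)N_\co(t)\leq N_\an(t)\leq N_\co(t)$.
\end{lemma}

\begin{proof}
Give the coalescing particles independent Bernoulli$(p)$ masses, which add on merging. The particles of odd mass form the annihilating system. A particle made of $j\geq1$ initial ones has odd mass with probability $(1-(1-2p)^j)/2\geq\min(p,1-p)$.
\end{proof}

In the two-type system, let $\xi_t(x)$ be the number of red particles at $x$ minus the number of blue ones, and put $\xi_t(h):=\sum_x\xi_t(x)h(x)$. At rate $|\xi(x)|$ one unit, with the sign of $\xi(x)$, moves from $x$ to a random neighbour. Therefore
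\begin{equation}\label{eq:martingale}
s\mapsto\xi_s(P_{t-s}h)\quad\text{is a martingale on }[0,t].
\end{equation}

\begin{lemma}[Colour fluctuations]\label{lem:fluctuations}
For every $h$ and $t$ we have $\e\,\xi_t(h)^2\leq\|h\|^2$. For every family $\mathcal S$ of disjoint nonempty subsets of $V$,
\begin{equation}\label{eq:segregation}
N_\tw(t)\gtrsim\sum_{S\in\mathcal S}|S|^{-1/2}\sum_{x\in S}\p_x(X_t\in S).
\end{equation}
\end{lemma}

\begin{proof}
The martingale \eqref{eq:martingale} starts with second moment $\sum_x(P_th)(x)^2\leq\|P_th\|^2$. By \eqref{eq:domination}, its mean quadratic variation is at most $\int_0^t2\cE(P_sh)\dd s=\|h\|^2-\|P_th\|^2$. This proves the first claim. By \eqref{eq:martingale} and the inequalities of Jensen and Khintchine,
\[
\e|\xi_t(\one_S)|\geq\e|\xi_0(P_t\one_S)|\gtrsim\Bigl(\sum_{x\in S}\p_x(X_t\in S)^2\Bigr)^{1/2}.
\]
Apply Cauchy--Schwarz and sum over $S$.
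\end{proof}

\begin{lemma}[Dilution]\label{lem:dilution}
Let $W\subset V$ be nonempty and $t\geq1$, and put $\sigma:=\sum_x\p_x(X_s\in W\text{ for all }s\leq t)$. Then
\[
\min\{N_\co(t),N_\tw(t)\}\geq\frac{\sigma^2}{32\,t\sum_{v\in W}d(v)^2}.
\]
\end{lemma}

\begin{proof}
Write $\Sigma:=\sum_{v\in W}d(v)^2$. Consider independent walkers, one from each vertex. Two of them first meet when one jumps onto the other. By \eqref{eq:domination}, the mean number of ordered pairs that meet in $W$ by time $t$ is at most $2t\Sigma$.

Now mark each vertex independently with probability $q:=\sigma/(8t\Sigma)\leq1/8$. Start two walkers at each marked vertex and tag one of them. Call a tagged walker \emph{lonely} if up to time $t$ it stays in $W$ and meets no walker from another marked vertex. The mean number of lonely walkers is at least
\[
q\sigma-4q^2t\Sigma=\frac{\sigma^2}{16t\Sigma}.
\]
Lonely walkers survive in the coalescing system started from the tagged walkers. That system is monotone in its initial set, so the bound on $N_\co$ follows.

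For two types, let $\xi_0'$ be $\xi_0$ with the colours at marked vertices reversed, so that $\xi'_0$ has the law of $\xi_0$. Couple $\xi$ and $\xi'$ as follows. At each vertex, pair as many particles of $\xi$ as possible with particles of $\xi'$ of the same colour. Paired particles jump together and the others jump alone. There are $|\xi(x)-\xi'(x)|$ unpaired particles at $x$, and the jump of any one moves a unit of $\xi-\xi'$ with the sign of $\xi(x)-\xi'(x)$. So $\xi-\xi'$ is itself a two-type system. It starts with two particles of equal colour at each marked vertex, and its lonely walkers survive. Finally $\e\sum_x|\xi_t(x)-\xi_t'(x)|\leq2N_\tw(t)$.
\end{proof}

The next proposition is the basis of every upper bound. Consider finitely many independent red and blue walkers with deterministic starting points and no reactions. Let $d(v)f_s(v)$ and $d(v)g_s(v)$ be the mean numbers of red and blue walkers at $v$ at time $s$. By reversibility $f_s=P_sf_0$ and $g_s=P_sg_0$.

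\begin{proposition}[Disjoint collisions]\label{prop:collisions}
Let $T,\lambda>0$ and $a:V\to[0,1]$. Put $B_s:=\sqrt a\,P_s\sqrt a$ and
\begin{gather*}
U:=\{(s,v)\in[0,T]\times V:\ \min(f_s(v),g_s(v))\geq\lambda\},\qquad
m:=\lambda\int_0^T\sum_v\one_U(s,v)\,a(v)d(v)\dd s,\\
\Gamma:=\int_0^T\|B_s\|\dd s,\qquad
\kappa:=\int_0^T\sum_v\one_U(s,v)\Bigl(\int_0^TB_{s'}^2(v,v)\dd s'\Bigr)\dd s.
\end{gather*}
Let $M$ be the largest number of disjoint red--blue pairs that meet during $[0,T]$. If $m>0$, then
\[
\e M\geq\frac m{4\Gamma+2\kappa/m}.
\]
\end{proposition}

\begin{proof}
Put $\phi:=\lambda a/(dfg)$ on $U$ and $\phi:=0$ elsewhere. Then
\begin{equation}\label{eq:phi}
\phi d^2fg=\lambda ad\,\one_U,\qquad \phi df,\ \phi dg\leq a\one_U,\qquad \phi\leq\frac a{\lambda d}.
\end{equation}
For a red--blue pair $e$ with trajectories $X,Y$, let $Z_e:=\int_0^T\phi(s,X_s)\one_{\{X_s=Y_s\}}\dd s$. By \eqref{eq:phi}, $\e\sum_eZ_e=m$. Let $Q:=\sum Z_eZ_{e'}$, summed over ordered $(e,e')$ that share a walker, including $e=e'$.

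We claim that $MQ\geq(\sum_eZ_e)^2$, which is a form of the Motzkin--Straus inequality \cite{MS}. Give each pair $e$ an independent exponential clock of rate $Z_e$, and keep $e$ if it rings before every other pair that shares a walker with it. The pairs kept are disjoint and have met. Their mean number is $\sum_{e:Z_e>0}Z_e/\sum_{e'\cap e\neq\emptyset}Z_{e'}$, and Cauchy--Schwarz gives the claim. A second use of Cauchy--Schwarz gives $\e M\geq m^2/\e Q$.

It remains to bound $\e Q$. Put $h_s:=\sqrt a\,\one_U(s,\cdot)$. Order the two collision times as $s<s'$ and use \eqref{eq:phi}. The terms with the same red walker and different blue walkers have total mean at most
\[
2\iint_{s<s'}\sum_{v,w}(\phi d^2fg)(s,v)\,p_{s'-s}(v,w)\,(\phi dg)(s',w)
\leq2\lambda\iint_{s<s'}\langle h_s,B_{s'-s}h_{s'}\rangle.
\]
By Young's convolution inequality this is at most $2\lambda\Gamma\int_0^T\|h_s\|^2\dd s=2m\Gamma$. The same bound holds with the colours exchanged. The terms $e=e'$ have total mean
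\[
2\iint_{s<s'}\sum_{v,w}(\phi d^2fg)(s,v)\,p_{s'-s}(v,w)^2\,\phi(s',w).
\]
This is at most $2\kappa$, by \eqref{eq:phi} and the identity $a(v)d(v)\sum_wp_s(v,w)^2a(w)/d(w)=B_s^2(v,v)$. Thus $\e Q\leq4m\Gamma+2\kappa$.
\end{proof}

We always apply this proposition as follows. Stop the coalescing or the two-type system at a deterministic time $t_0$. In the coalescing case, colour the particles by fresh fair coins. Let $\xi$ be the signed configuration, $f_0:=\xi^+/d$, $g_0:=\xi^-/d$ and $u_s:=f_s+g_s$. Conditionally on $\xi$, the trajectories after $t_0$ are independent walks. A red and a blue particle cannot share a vertex while both are alive, so
\begin{equation}\label{eq:drop}
N(t_0+T)\leq N(t_0)-\e M.
\end{equation}
In both systems,
\begin{equation}\label{eq:basic}
\e\,\xi(h)^2\leq\|h\|^2,\qquad \e u_s(v)\leq1,\qquad \e\|u_s\|^2\leq\e\|u_0\|^2\leq|V|.
\end{equation}
The first bound is Lemma~\ref{lem:fluctuations} for two types, and follows from \eqref{eq:domination} for coalescence. The second is \eqref{eq:domination}. The third follows from the first with $h=\one_x$.

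\subsection{The hyperbolic graph}

The expected number of vertices with $r<1$ is $O(n^{1-2\alpha})\to0$, so we may delete that region from the disk. Give a vertex $v$ the \emph{position} $x_v:=n\vartheta_v/(2\pi)$ on a circle of length $n$, and the \emph{weight} $w_v:=e^{(R-r_v)/2}$. The vertices then form a Poisson process of intensity $\dd x\,\mu(\mathrm dw)$. Here $\mu$ has total mass at most one and density $\asymp w^{-\tau}$ on $[1,w_{\max}]$, where $w_{\max}\asymp n$.

Two points at angular separation $\vartheta\in[0,\pi]$ are adjacent if and only if
\[
\cosh(r-r')+2\sinh r\sinh r'\sin^2(\vartheta/2)<\cosh R.
\]
For $r,r'\in[1,R)$ and large $n$, the first term is at most $\frac12\cosh R$, and $\sinh r\sinh r'\asymp e^{2R}/(ww')^2$. Hence there are constants $0<c_1\leq1\leq C_1$ such that, for distinct vertices,
\begin{equation}\label{eq:adjacency}
|x_v-x_{v'}|\leq c_1w_vw_{v'}\quad\Longrightarrow\quad v\sim v'\quad\Longrightarrow\quad|x_v-x_{v'}|\leq C_1w_vw_{v'}.
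\end{equation}
In particular, a vertex added at weight $w$ has a Poisson degree of mean $O(w)$.

The only result we import is the existence of the giant component \cite{BFM,FM}: there is $c_0>0$ such that $|V(\cG)|\geq c_0n$ with high probability. With high probability there are also at most $2n$ vertices. By Markov's inequality, the total degree is at most $Cn/\varepsilon$ outside an event of probability $\varepsilon$. We assume these three events from now on. The finitely many exceptional probabilities are absorbed by decreasing $\varepsilon$.

A \emph{scale} is a number $n2^{-j}$ with $j\geq0$. The \emph{arcs} of that scale are the $2^j$ dyadic arcs of the circle, and a vertex is in an arc if its position is. When a scale $L$ has been fixed, its arcs are called \emph{sectors}.

\section{Proofs of the main theorems}

By Lemma~\ref{lem:parity} it suffices to treat coalescence and two-type annihilation. We begin with the lower bounds. In both theorems $\rho_\co\geq1/n$ is trivial.

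\begin{proof}[Lower bounds in Theorem~\ref{thm:expander}]
Summing \eqref{eq:tail} gives, for real $k\geq1$,
\begin{equation}\label{eq:moments}
d(V)\asymp n,\qquad \sum_{v:d(v)>k}d(v)\lesssim nk^{2-\tau},\qquad \sum_v(d(v)\wedge k)^2\asymp n\psi(k).
\end{equation}
With $\beta:=\min(\tau-2,1/2)$, the definition of $\psi$ gives
\begin{equation}\label{eq:psi}
\psi(yk)\lesssim y^{1-\beta}\psi(k),\qquad y,k\geq1.
\end{equation}
Let $W:=\{v:d(v)\leq Ct^{1/(\tau-2)}\}$. By \eqref{eq:domination}, the mean number of walkers that visit $V\setminus W$ by time $t$ is at most $(1+t)\,d(V\setminus W)$. This is at most $n/2$ when $C$ is large. Lemma~\ref{lem:dilution}, \eqref{eq:moments} and \eqref{eq:psi} now give $\rho_\co(t),\rho_\tw(t)\gtrsim r(t)$. The bound $\rho_\tw(t)\gtrsim n^{-1/2}$ is \eqref{eq:segregation} with $\mathcal S=\{V\}$.
\end{proof}

\begin{proof}[Lower bounds in Theorem~\ref{thm:hyperbolic}]
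Let $L$ be the smallest scale that is at least $L_0$ and satisfies $t\leq L^{\tau-2}/(\log L)^4$. If there is none, take $L=n$. In either case $L\leq CL_t(\log eL_t)^C$.

Lemma~\ref{lem:cuts} gives a union $W$ of sectors, each with at most $2L$ vertices, that omits at most $n/\log L$ vertices and satisfies
\[
\sum_{v\in W}d(v)^2\pl nL^{(3-\tau)/(\tau-1)}.
\]
It also shows that at most $nL^{2-\tau}(\log L)^3$ edges join different sectors, and for $L=n$ there are none. By \eqref{eq:domination}, the mean number of walkers that change sector by time $t$ is at most $2n/\log L$. So the mean number that start in $W\cap V(\cG)$ and never leave their sector is at least $c_0n/2$. Lemma~\ref{lem:dilution}, applied to $W\cap V(\cG)$, gives the lower bound in \eqref{eq:hyp-one}. Applying \eqref{eq:segregation} to the sectors of $W$, intersected with $V(\cG)$, gives the lower bound in \eqref{eq:hyp-two}.
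\end{proof}

We turn to the upper bounds. As in \cite{BG}, we bound the time needed to remove a fixed proportion of the particles, and then iterate.

\begin{proof}[Upper bounds in Theorem~\ref{thm:expander}]
Put $\Theta(x):=1/(x\psi(1/x))$ for $x\in(0,1]$. By \eqref{eq:psi},
\begin{equation}\label{eq:Theta}
\Theta(x)\lesssim(y/x)^\beta\Theta(y),\qquad 0<y\leq x\leq1.
\end{equation}
In particular $\Theta(y)\gtrsim y^{-\beta}\gtrsim\log(2/y)$. Let $\rho_*:=4/n$ for coalescence and $\rho_*:=2/\sqrt n$ for two types. We claim that
\begin{equation}\label{eq:step}
\rho:=\rho(t_0)\geq\rho_*\quad\Longrightarrow\quad\rho(t_0+C\Theta(\rho))\leq(1-c)\rho.
\end{equation}

Let $N:=\rho n$, and let $J$ be the number of particles of the minority colour at time $t_0$. The mean of $|\xi(\one_V)|$ is at most $\sqrt N$ for coalescence. It is at most $\sqrt n$ for two types, since $\xi(\one_V)$ is conserved. In both cases it is at most $N/2$, so $\e J\geq N/4$. Let
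\[
F:=\{J\geq N/8,\ \|u_0\|^2\leq16n/\rho\}.
\]
By \eqref{eq:basic} and $J\leq n$, we have $\e[J\one_F]\geq N/4-N/8-N/16=N/16$.

Condition on a configuration in $F$. We apply Proposition~\ref{prop:collisions} with
\[
\lambda:=\frac J{2d(V)},\qquad a(v):=\min(1,\lambda_0d(v)),\qquad\text{where}\quad\lambda_0:=\frac N{16d(V)}\leq\lambda.
\]
Write $\bar a:=\sum_v\pi(v)a(v)\geq\lambda_0$. We have $\lambda_0\asymp\rho$ and $\lambda_0\leq\rho$, so \eqref{eq:moments} gives $\bar a\gtrsim\lambda_0\psi(1/\lambda_0)\gtrsim1/\Theta(\rho)$. Take $T:=C\Theta(\rho)$ with $C$ large. Then $T\bar a\geq1$, and $T$ is a large multiple of $\log(2/\rho)$.

The $\pi$-means of $f_s$ and $g_s$ are at least $2\lambda$. For $s\in[T/2,T]$, Chebyshev's inequality and the spectral gap give
\[
d(\{v:(s,v)\notin U\})\leq\frac{e^{-\gamma T}\|u_0\|^2}{\lambda_0^2}\leq\tfrac12\lambda_0d(V)\leq\tfrac12\bar a\,d(V).
\]
Hence $m\geq JT\bar a/8$.

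Let $\Pi$ be the projection onto constants and write $B_s=\sqrt a\,\Pi\sqrt a+\sqrt a(P_s-\Pi)\sqrt a$. The first term has rank one and norm $\bar a$. The second has norm at most $e^{-\gamma s}$. The trace of its square is $\tr((a(P_s-\Pi))^2)$, which is at most the squared Hilbert--Schmidt norm of $a(P_s-\Pi)$, and so at most $e^{-2\gamma s}\sum_va(v)^2$. Also $\sum_va(v)^2\leq\lambda_0\bar a\,d(V)\leq J\bar a/2$. Therefore
\[
\Gamma\leq T\bar a+\gamma^{-1},\qquad \kappa\leq T\int_0^T\tr(B_s^2)\dd s\leq2(T\bar a)^2+\frac{JT\bar a}{2\gamma}.
\]
Since $J\geq1$ and $T\bar a\geq1$, both $\Gamma$ and $\kappa/m$ are $O(T\bar a)$. Thus $\e[M\mid\xi]\gtrsim J$ on $F$, and \eqref{eq:drop} proves \eqref{eq:step}.

Iterate \eqref{eq:step}. By \eqref{eq:Theta} the durations are dominated by a geometric series, so the density is at most $y\in[\rho_*,1]$ after time $O(\Theta(y))$. For every $\tau>2$ we have $1/r(t)\gtrsim t^{1/(\tau-2)}\wedge\Delta$, and hence
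\[
\Theta(r(t))=t\,\frac{\psi(t^{1/(\tau-2)})}{\psi(1/r(t))}\lesssim t.
\]
Take $y:=\max(C'r(t),\rho_*)$. If $y\geq1$ there is nothing to prove. Otherwise \eqref{eq:Theta} shows that the time needed is at most $t$ when $C'$ is large.
\end{proof}

On the hyperbolic graph, the spectral gap is replaced by two estimates at each scale. The first says that a function of small energy is controlled by its values at the hubs. The second bounds the probability of moving from a hub to a hub. For a scale $L$ put
\[
k:=\bigl(L/(\log L)^2\bigr)^{1/(\tau-1)}.
\]

\begin{theorem}[Hub estimates]\label{thm:hubs}
For large $n$, the following holds with probability at least $1-\varepsilon$. For every scale $L\in[L_0,n]$ there are sets $H,Z\subset V(\cG)$ with $|H|\leq n/L$, $d(Z)\leq nL^{-2}$ and $k\pl d(v)\pl k$ for $v\in H$, such that
\begin{align}
\|f\|^2&\pl L^{\tau-2}\cE(f)+L\sum_{v\in H}f(v)^2+\|f\one_Z\|^2&&\text{for all }f:V(\cG)\to\mathbb R,\label{eq:poincare}\\
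\|\one_HP_s\one_H\|&\pl(1+s)^{-1/(\tau-1)}+k/L&&\text{for all }s\geq0.\label{eq:return}
\end{align}
\end{theorem}

We postpone its proof to Section~\ref{sec:hubs} and first finish the proof of Theorem~\ref{thm:hyperbolic}.

\begin{proof}[Upper bounds in Theorem~\ref{thm:hyperbolic}]
Fix a scale $L\in[L_0,n]$ and a time $T$ with
\begin{equation}\label{eq:T-range}
L^{\tau-2}(\log L)^b\leq T\leq L^2/k^2,
\end{equation}
where $b$ is a large constant. This range is nonempty because $\tau<3$. Put $\lambda_0:=L/(Tk^2)$. Since $\tau-3+2/(\tau-1)\geq2\sqrt2-2>1/2$, we have $L^{-1}\leq\lambda_0\leq L^{-1/2}$. Let $\rho_*:=\lambda_0$ for coalescence and $\rho_*:=L^{-1/2}$ for two types. We claim that, for a large constant $b'$,
\begin{equation}\label{eq:hyp-step}
N:=N(t_0)\geq(\log L)^{b'}n\rho_*\quad\Longrightarrow\quad N-N(t_0+T)\pg N.
\end{equation}
The exponents hidden in $\pl$ below do not depend on $b$ or $b'$. Note that $N\geq n/L$.

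Take $a:=\one_H$, so that $B_s=\one_HP_s\one_H$. By \eqref{eq:return} and \eqref{eq:T-range},
\begin{equation}\label{eq:integrals}
\Gamma=\int_0^T\|B_s\|\dd s\pl\frac{Tk}L,\qquad \int_0^T\|B_s\|^2\dd s\pl1.
\end{equation}
The second bound uses $2/(\tau-1)>1$.

\emph{The particles reach the hubs.} The entropy $\langle u_s,\log u_s\rangle$ decreases at rate at least $4\cE(\sqrt{u_s})$, because $(y-z)(\log y-\log z)\geq4(\sqrt y-\sqrt z)^2$. For $y\geq0$,
\[
-2y\log L-L^{-2}\leq y\log y\leq2y\log L+y^2L^{-2}.
\]
With \eqref{eq:basic}, this gives
\[
4\,\e\int_0^T\cE(\sqrt{u_s})\dd s\leq4N\log L+\frac{|V(\cG)|+d(V(\cG))}{L^2}\pl N.
\]
Now $\|\sqrt{u_s}\|^2$ is the number of particles at time $t_0$. Apply \eqref{eq:poincare} to $\sqrt{u_s}$, integrate and take means, using $\e u_s\leq1$ on $Z$:
\[
TN\pl L^{\tau-2}N+L\,\e\int_0^T\sum_{v\in H}u_s(v)\dd s+TnL^{-2}.
\]
For large $b$, the first and last terms on the right can be absorbed into the left. Hence
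\begin{equation}\label{eq:reach}
\e\int_0^T\sum_{v\in H}u_s(v)\dd s\pg\frac{TN}L.
\end{equation}

\emph{Both colours are present.} We have $f_s(v)-g_s(v)=\xi(P_s\one_v)/d(v)$. Put
\[
D:=\e\int_0^T\sum_{v\in H}(f_s(v)-g_s(v))^2\dd s.
\]
For coalescence the colours are independent, so $D\pl Nk^{-2}\max_x\int_0^T\sum_{v\in H}p_s(x,v)^2\dd s$. This integral is the mean time that two walkers from $x$ spend together in $H$. By the strong Markov property it is largest for some $x\in H$. For such $x$ the degrees in $H$ are comparable, so the integrand is $\pl B_s^2(x,x)\leq\|B_s\|^2$. Thus $D\pl N/k^2$ by \eqref{eq:integrals}.

For two types, \eqref{eq:basic} gives, for $v\in H$,
\[
\e(f_s(v)-g_s(v))^2\leq\frac{p_{2s}(v,v)}{d(v)}\leq\frac{\|B_s\|}{d(v)}.
\]
Thus $D\pl|H|\Gamma/k\pl nT/L^2$.

In both cases Cauchy--Schwarz yields
\[
\Bigl(\e\int_0^T\sum_{v\in H}|f_s(v)-g_s(v)|\dd s\Bigr)^2\leq\frac{Tn}LD\pl\Bigl(\frac{TN}L\Bigr)^2\,\frac{n\rho_*}N.
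\]
As $2\min(f,g)=u-|f-g|$, for large $b'$ we deduce from \eqref{eq:reach} that
\begin{equation}\label{eq:both}
\e\int_0^T\sum_{v\in H}\min(f_s(v),g_s(v))\dd s\pg\frac{TN}L.
\end{equation}

\emph{The collisions.} Values of $\min(f,g)$ below $\lambda_0$ contribute at most $\lambda_0Tn/L$ to \eqref{eq:both}. Values above $L^3$ contribute at most $L^{-3}\int_0^T\e\|u_s\|^2\dd s\leq2TnL^{-3}$. Both contributions are negligible for large $b'$, and there are $O(\log L)$ dyadic levels between these values. So there is a deterministic $\lambda\geq\lambda_0$ whose set $U$ satisfies
\[
\lambda\,\e|U|_H\pg\frac{TN}L,\qquad\text{where}\quad|U|_H:=\int_0^T\sum_{v\in H}\one_U(s,v)\dd s.
\]
In Proposition~\ref{prop:collisions} we have $m\pg\lambda k|U|_H$, and $\kappa\pl|U|_H$ by \eqref{eq:integrals}. When $|U|_H>0$ it follows that $\kappa/m\pl1/(\lambda_0k)=Tk/L$, which is also our bound on $\Gamma$. Hence $\e[M\mid\xi]\pg\lambda|U|_HL/T$. Taking means and using \eqref{eq:drop} proves \eqref{eq:hyp-step}.

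\emph{Iteration.} We have $N(0)\leq2n$ and $\rho_*\geq1/L$. By \eqref{eq:hyp-step}, there is therefore a constant $b''$ with
\[
\rho\bigl(T(\log L)^{b''}\bigr)\pl\rho_*.
\]
Given $t$, let $L\in[L_0,n]$ be the largest scale with $L^{\tau-2}(\log L)^{b+b''}\leq t$. If there is none, then $t$ is bounded and the claim is trivial. Otherwise $L\leq L_t\pl L$. Take $T:=\min(t(\log L)^{-b''},L^2/k^2)$. This gives
\[
\rho_\tw(t)\pl L^{-1/2},\qquad \rho_\co(t)\pl\frac L{tk^2}+\frac1L\pl\frac1{tL^{(3-\tau)/(\tau-1)}}+\frac1L.
\]
If $L=n$, these are the required bounds. If $L<n$, then $t\pl L^{\tau-2}$, and the term $1/L$ is absorbed by the one before it.
\end{proof}

\subsection{Hub estimates}\label{sec:hubs}

It remains to prove Theorem~\ref{thm:hubs}. Fix a scale $L$. Let $\ell_0$ be the smallest scale that is at least $(\log L)^{4/(3-\tau)}$, and call its arcs \emph{base arcs}. Put $A:=2\sqrt{C_1}/c_1$. The \emph{tile} of an arc $I$ of scale $\ell\in[\ell_0,L]$ is
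\[
Q(I):=\{v:x_v\in I,\ A\sqrt\ell\leq w_v<A\sqrt{2\ell}\}.
\]
The tiles are disjoint, and $\e|Q(I)|\asymp\ell^{(3-\tau)/2}$. By \eqref{eq:adjacency}, each tile is a clique and is completely joined to the tile of its parent arc. Let $\cB$ be the union of the tiles of all base arcs. Call a vertex \emph{heavy} if its weight is at least
\[
w_*:=(c_1/C_1)A\sqrt{\ell_0},
\]
and \emph{light} otherwise. All vertices of $\cB$ are heavy.

\begin{definition}[Good sector]\label{def:good}
A sector $S$ is \emph{good} if the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Each tile in $S$, and each tile of a base arc adjacent to $S$, has at least half its expected number of vertices. Each base arc in or adjacent to $S$ contains at most $2\ell_0$ vertices.
\item Each vertex $v$ in $S$ has $d(v)\leq w_v(\log L)^2$. If $v$ is heavy, it has at least $w_v/\ell_0^2$ neighbours in $\cB$.
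\item $S$ contains a vertex with weight in $[k,2k]$.
\end{enumerate}
\end{definition}

In each good sector choose one vertex as in (iii) and call it the \emph{hub}. Let $H$ be the set of hubs in $\cG$, and let $Z$ be the set of vertices of $\cG$ in sectors that are not good. Then $|H|\leq n/L$, and $k\pl d(v)\pl k$ on $H$ by (ii). Lemma~\ref{lem:bad} gives $d(Z)\leq nL^{-2}$ for all scales at once, with probability at least $1-\varepsilon$. The rest of the proof is deterministic.

Extend $f:V(\cG)\to\mathbb R$ by zero to the other components, which does not change $\cE(f)$. Fix a good sector $S$ with hub $v$, and let $\cE_S$ be the part of $\cE(f)$ carried by edges inside $S$. For a scale $\ell\in[\ell_0,L]$, let $\Phi_\ell$ be the step function on $S$ whose value on an arc $I$ of scale $\ell$ is the average of $f$ over $Q(I)$. Write $|\cdot|_S$ for the norm of $L^2(S,\mathrm dx)$. Finally, let $\ell_1$ be the smallest scale that is at least $(L/k)^2$. Since $\tau<3$, for large $L$ we have
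\[
\ell_0\leq\ell_1\leq L\leq k^2\qquad\text{and}\qquad A\sqrt{2\ell_1}<k.
\]

\begin{lemma}[Comparison of scales]\label{lem:scales}
For scales $\ell_0\leq\ell'\leq\ell\leq L$,
\begin{equation}\label{eq:tree}
|\Phi_{\ell'}-\Phi_\ell|_S^2\lesssim\ell^{\tau-2}\cE_S.
\end{equation}
For each scale $\ell\in[\ell_0,\ell_1]$ there is an arc $I_\ell\subset S$ of length $|I_\ell|\asymp k\sqrt\ell$, with $I_{\ell_1}=S$, such that
\begin{equation}\label{eq:spread}
\Bigl(f(v)-\frac1{|I_\ell|}\int_{I_\ell}\Phi_\ell\Bigr)^2\lesssim\frac{\ell^{(\tau-1)/2}}{|I_\ell|}\,\cE_S.
\end{equation}
\end{lemma}

\begin{proof}
At least $c\ell^{3-\tau}$ edges form the complete bipartite graph between a tile of scale $\ell$ and its parent. By Jensen's inequality, the squared difference of the two averages of $f$ is at most $C\ell^{\tau-3}$ times the energy on these edges. Different tiles use different edges, so $|\Phi_\ell-\Phi_{2\ell}|_S^2\lesssim\ell^{\tau-2}\cE_S$. As $\tau>2$, the triangle inequality and a geometric sum give \eqref{eq:tree}.

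Let $I_\ell$ be the arc containing $v$ whose scale is the largest one not exceeding $\min(L,k\sqrt\ell)$. Then $|I_\ell|\geq\ell$, $|I_\ell|\asymp k\sqrt\ell$ and $I_{\ell_1}=S$. The hub is too heavy to belong to a tile of scale $\ell$. Since $c_1A\geq1$, \eqref{eq:adjacency} shows that it is adjacent to every vertex of every such tile in $I_\ell$. By Jensen's inequality, the left side of \eqref{eq:spread} is at most
\[
\frac\ell{|I_\ell|}\sum_{I\subset I_\ell,\ |I|=\ell}\ \frac1{|Q(I)|}\sum_{z\in Q(I)}(f(v)-f(z))^2\lesssim\frac{\ell\cdot\ell^{(\tau-3)/2}}{|I_\ell|}\,\cE_S.\qedhere
\]
\end{proof}

Inequality \eqref{eq:spread} is the dual form of a flow from the hub that spreads over an arc of length $k\sqrt\ell$, as in \cite{FH}.

\begin{proof}[Proof of \eqref{eq:return}]
Let $\ell\in[\ell_0,\ell_1]$ be a scale. By Jensen's inequality, $|\Phi_{\ell_0}|_S^2\leq\ell_0\|f\one_S\|^2$. Combining this with Lemma~\ref{lem:scales} and $\tau-2\leq(\tau-1)/2$ gives
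\[
f(v)^2\lesssim\frac{\ell^{(\tau-1)/2}\cE_S+|\Phi_\ell|_S^2}{|I_\ell|}\pl\frac{\ell^{(\tau-1)/2}\cE_S+\|f\one_S\|^2}{k\sqrt\ell}.
\]
Multiply by $d(v)\pl k$ and sum over good sectors:
\[
\|f\one_H\|^2\pl\ell^{-1/2}\bigl(\ell^{(\tau-1)/2}\cE(f)+\|f\|^2\bigr).
\]
Apply this to $P_{s/2}f$. The spectral theorem gives $\cE(P_{s/2}f)\leq\|f\|^2/s$, so
\[
\|\one_HP_s\one_H\|=\|\one_HP_{s/2}\|^2\pl\ell^{-1/2}\bigl(\ell^{(\tau-1)/2}s^{-1}+1\bigr).
\]
Choose the largest scale $\ell\leq\min(\ell_1,s^{2/(\tau-1)})$. If it is at least $\ell_0$, we obtain \eqref{eq:return}, because $\ell_1^{-1/2}\leq k/L$. Otherwise $s\pl1$, and \eqref{eq:return} follows from $\|P_s\|\leq1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:poincare}]
We bound in turn the contributions of $\cB$, of all heavy vertices, and of the light vertices. Vertices outside good sectors are covered by $\|f\one_Z\|^2$.

\emph{Base tiles.} The function $\Phi_L$ is constant on the good sector $S$. Use \eqref{eq:spread} with $\ell=\ell_1$, noting that $\ell_1^{(\tau-1)/2}\pl L^{\tau-2}$. Then use \eqref{eq:tree} to compare both $\Phi_{\ell_1}$ and $\Phi_{\ell_0}$ with $\Phi_L$. This gives
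\[
|\Phi_{\ell_0}|_S^2\pl Lf(v)^2+L^{\tau-2}\cE_S.
\]
Each base tile is a clique with at most $2\ell_0$ vertices, so $\sum_{z\in\cB\cap S}f(z)^2\leq2|\Phi_{\ell_0}|_S^2+\cE_S$. These vertices have degree $\pl1$. Summing over sectors,
\begin{equation}\label{eq:base}
\|f\one_\cB\|^2\pl L^{\tau-2}\cE(f)+L\sum_{v\in H}f(v)^2+\|f\one_Z\|^2.
\end{equation}

\emph{Heavy vertices.} If $y$ is heavy and lies in a good sector, Definition~\ref{def:good}(ii) gives
\[
d(y)f(y)^2\pl\sum_{z\in\cB,\,z\sim y}\bigl((f(y)-f(z))^2+f(z)^2\bigr).
\]
Therefore
\begin{equation}\label{eq:heavy}
\sum_{y\text{ heavy}}d(y)f(y)^2\pl\cE(f)+\|f\one_\cB\|^2+\|f\one_Z\|^2.
\end{equation}

\emph{Light vertices.} Here we use the familiar fact that an edge cannot pass below a much heavier vertex without an endpoint being joined to it; see for instance \cite{MSt}. Let $x\in V(\cG)$ be light and lie in a base arc $I$ of a good sector. Choose vertices $z^-,z^+$ in the tiles of the two adjacent base arcs, and let $O$ be the open interval between their positions that contains $x$. It holds at most $6\ell_0$ vertices, and $\cG$ has more. So there is a simple path from $x$ that leaves $O$. Stop it at the first vertex $y'$ that is heavy or outside $O$, and let $y$ be the vertex before $y'$.

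Suppose that $y'$ is light. The shorter way round the circle from $y$ to $y'$ passes the position of some $z\in\{z^-,z^+\}$. By \eqref{eq:adjacency},
\[
|x_y-x_z|\leq|x_y-x_{y'}|\leq C_1w_yw_*\leq c_1w_yw_z.
\]
Thus $y\sim z$, and we replace $y'$ by $z$.

In every case we obtain a path from $x$ to a heavy vertex $y(x)$. It has at most $6\ell_0$ edges, and each edge has an endpoint in $I$ or an adjacent base arc. As $x$ varies, each edge is therefore used by at most $12\ell_0$ paths, and a heavy vertex $y$ ends at most $12\ell_0d(y)$ of them. Apply Cauchy--Schwarz along each path and use $d(x)\pl1$:
\[
\sum_{x\text{ light}}d(x)f(x)^2\pl\cE(f)+\sum_{y\text{ heavy}}d(y)f(y)^2+\|f\one_Z\|^2.
\]
With \eqref{eq:base} and \eqref{eq:heavy}, this proves \eqref{eq:poincare} and completes the proof of Theorem~\ref{thm:hubs}.
\end{proof}

\appendix

\section{Sector estimates}

This appendix contains the two estimates on the Poisson process that were used above. Both concern the whole graph rather than the giant component, and both hold at all scales simultaneously. The first was used for the lower bounds.

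\begin{lemma}[Cuts and degrees]\label{lem:cuts}
For a scale $L$ put $k':=(L(\log L)^3)^{1/(\tau-1)}$. Let $W$ be the set of vertices in sectors that have at most $2L$ vertices and no weight above $k'$. If $L_0$ is large, then with probability at least $1-\varepsilon$ every scale $L\in[L_0,n]$ satisfies the following.
\begin{enumerate}[label=\normalfont(\roman*)]
\item At most $nL^{2-\tau}(\log L)^3$ edges join different sectors.
\item At most $n/\log L$ vertices lie outside $W$.
\item $\sum_{v\in W}d(v)^2\leq n(k')^{3-\tau}(\log L)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute each mean by Mecke's formula. By \eqref{eq:adjacency}, an edge between weights $w$ and $w'$ has length at most $y:=C_1ww'$. The pairs of positions within distance $y$ that lie in different sectors have measure $O(ny\min(1,y/L))$. Under $\mu\otimes\mu$, the product $ww'$ has density $O(z^{-\tau}\log(ez))$ on $[1,\infty)$. So the mean in (i) is at most
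\[
Cn\int_1^\infty z^{1-\tau}\log(ez)\min(1,z/L)\dd z\lesssim nL^{2-\tau}\log L.
\]
A vertex lies outside $W$ only if its own weight exceeds $k'$, or another weight in its sector does, or its sector is overfull. So the mean in (ii) is $O(n(L(k')^{1-\tau}+e^{-cL}))=O(n(\log L)^{-3})$. The mean in (iii) is at most $Cn\int_1^{k'}w^{2-\tau}\dd w\lesssim n(k')^{3-\tau}$.

By Markov's inequality, each statement fails with probability $O((\log L)^{-2})$. The sum over scales $L\geq L_0$ is $O(1/\log L_0)$.
\end{proof}

The second estimate controls the exceptional set in Theorem~\ref{thm:hubs}.

\begin{lemma}[Bad sectors]\label{lem:bad}
If $L_0$ is large, then with probability at least $1-\varepsilon$, for every scale $L\in[L_0,n]$, the vertices in sectors that are not good have total degree at most $nL^{-2}$.
\end{lemma}

\begin{proof}
We first show that a sector fails Definition~\ref{def:good} with probability at most $e^{-c(\log L)^2}$.

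Each tile in (i) has a Poisson number of vertices, with mean at least $c\ell_0^{(3-\tau)/2}\geq c(\log L)^2$. Each base arc has a Poisson number with mean at most $\ell_0$. There are $O(L)$ of these counts, so Chernoff's bound deals with (i). The count in (iii) has mean $\asymp Lk^{1-\tau}=(\log L)^2$.

For (ii), add a vertex of weight $w$. Its degree is Poisson with mean $O(w)$, and so exceeds $w(\log L)^2$ with probability at most $e^{-(\log L)^2}$. If the vertex is heavy, it is adjacent to all vertices of $\cB$ within distance $c_1Aw\sqrt{\ell_0}\geq4\ell_0$. Since $w\lesssim n$ and $\ell_0\leq n$, the number of these is Poisson with mean at least
\[
c\max(w,\ell_0)\,\ell_0^{(1-\tau)/2}\geq c\max\bigl(w/\ell_0,(\log L)^2\bigr).
\]
It is therefore below $w/\ell_0^2$ with probability at most $e^{-c(\log L)^2}$. Mecke's formula sums these bounds over the vertices of the sector, at the cost of a factor $L$.

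Now fix $\delta\in(0,\tau-2)$. By Mecke's formula, $\e\sum_vd(v)^{1+\delta}\lesssim n$. Hence vertices of degree above $L^{4/\delta}$ have mean total degree $O(nL^{-4})$. By Cauchy--Schwarz, the other vertices in sectors that are not good have mean total degree at most
\[
L^{4/\delta}\cdot\frac nL\cdot2L\,e^{-c(\log L)^2/2}=O(nL^{-4}).
\]
Markov's inequality bounds the failure probability at scale $L$ by $O(L^{-2})$, and the sum over scales is $O(L_0^{-2})$.
\end{proof}

\end{document}
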